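\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The largest zeros of the D'Arcais polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F20, 30C15, 41A60; Secondary 15B48, 47B35}
\keywords{D'Arcais polynomials; Nekrasov--Okounkov polynomials; spectral gap; asymptotic expansion; Airy function}

\begin{abstract}
Let $P_n^h(x)$ be defined by $P_0^h=1$ and $h(n)P_n^h=x\sum_{m=1}^n\sigma(m)P_{n-m}^h$. For $h(n)=n$ these are the D'Arcais polynomials, which are shifts of the Nekrasov--Okounkov polynomials. Heim and Neuhauser asked how the relative gap $\Delta_n$ between the moduli of the two largest zeros behaves, especially for $h(n)=n^s$, and whether it tends to $0$. We answer both questions. For $s>0$ and fixed $k$, the $k$-th largest zero is eventually real and simple, and we expand it to all orders in $n^{-1/3}$. The gap is asymptotic to an explicit multiple of $n^{-2/3}$ if $s>0$ and of $n^{-2}$ if $s=0$, and it has a positive limit if $s<0$. For an arbitrary nondecreasing $h$, we prove that $\Delta_n\to0$ if and only if $h(n+1)/h(n)\to1$.
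\end{abstract}

\maketitle

\section{Introduction}
Let $\sigma(m)$ be the sum of the divisors of $m$, and let $h(1),h(2),\dots$ be positive numbers. The recurrence
\begin{equation}\label{def}
P_0^h(x)=1,\qquad P_n^h(x)=\frac{x}{h(n)}\sum_{m=1}^n\sigma(m)P_{n-m}^h(x)
\end{equation}
defines polynomials $P_n^h$ of degree $n$. When $h(n)=n$ they are the D'Arcais polynomials $P_n$, with generating function
\[
\sum_{n=0}^\infty P_n(x)q^n=\prod_{m=1}^\infty(1-q^m)^{-x}.
\]
The zeros of $P_n$ therefore record the powers of the Dedekind eta function whose $n$-th coefficient vanishes. Lehmer's problem \cite{Lehmer}, for instance, asks whether $P_n(-24)$ is ever zero. By the formula of Nekrasov and Okounkov \cite{NO}, $P_n(x+1)$ is also a hook length sum over the partitions of $n$.

For $n\ge1$ the polynomial $P_n^h$ has a simple zero at $0$. We write its other zeros, with multiplicity, as $-\lambda_{n,1},\dots,-\lambda_{n,n-1}$, where
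\[
|\lambda_{n,1}|\ge|\lambda_{n,2}|\ge\dots\ge|\lambda_{n,n-1}|.
\]

The size of the largest zero of $P_n$ has been studied for some time. Kostant \cite{Kostant} and Han \cite{Han} proved nonvanishing results for real $x$, with a threshold of order $n^2$. Heim and Neuhauser \cite{HN20} showed that $|\lambda_{n,1}|\le9.7226(n-1)$. In \cite{HN24} they lowered the constant to about $9.7225$, which their computations show to be essentially best possible.

Recently, Heim and Neuhauser \cite{HN26} realized the numbers $\lambda_{n,k}$ as the eigenvalues of a primitive nonnegative Hessenberg matrix. Hence $\lambda_{n,1}$ is positive, and so is the relative gap
\[
\Delta_n:=1-\frac{|\lambda_{n,2}|}{\lambda_{n,1}}\qquad(n\ge3).
\]
This argument gives no estimate for the gap. They posed the problem \cite[\S9.2, Challenge 2]{HN26} of finding the asymptotic behaviour of $\Delta_n$ for natural weights, especially $h(n)=n^s$, and of deciding whether $\Delta_n\to0$.

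We solve this problem. The answer involves the series
\[
A_j(q):=\sum_{m=1}^\infty m^j\sigma(m)q^m\qquad(j\ge0).
\]
Let $\tau$ be the least positive number with $A_1(-\tau)=0$. Its existence is shown in Section \ref{pre}. Put
\begin{equation}\label{const}
\kappa:=-\frac1{A_0(-\tau)},\qquad \nu:=\kappa A_2(-\tau),\qquad \beta:=1+\frac{24}{\kappa}.
\end{equation}
Thus $\beta$ is the value of the Eisenstein series $E_2=1-24A_0$ at its critical point $-\tau$. Numerically $\tau\approx0.2199$, $\kappa\approx9.7225$ and $\nu\approx2.002$, but no proof uses these values. Let $-a_1>-a_2>\cdots$ be the zeros of the Airy function $\Ai$.

\begin{theorem}\label{thm1}
Let $h(n)=n^s$ with $s>0$, and put $\eps=(2s/(\nu n))^{1/3}$. Fix $k\ge1$ and $N\ge0$. For all large $n$ the zero $-\lambda_{n,k}$ is real and simple, and as $n\to\infty$,
\begin{equation}\label{main}
\lambda_{n,k}=\kappa n^s\Big(1-\frac\nu2\sum_{j=0}^NC_j\eps^{j+2}+O(\eps^{N+3})\Big).
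\end{equation}
The coefficients $C_j$ belong to $\mathbb Q[a_k,\nu,1/\kappa,1/s]$ and are given by an explicit recursion.
\end{theorem}

The recursion is described in Section \ref{proof}. It starts with
\begin{equation}\label{first}
C_0=a_k,\qquad C_1=-\frac\beta6,\qquad C_2=\Big(\frac{\beta^2}{90}-\frac{3\nu}{10}+\frac{2\nu}{15s}\Big)a_k^2.
\end{equation}
For the D'Arcais polynomials we obtain
\[
\lambda_{n,k}=\kappa n-\kappa a_k\Big(\frac{\nu n}2\Big)^{1/3}+4+\frac\kappa6+\kappa a_k^2\Big(\frac\nu6-\frac{\beta^2}{90}\Big)\Big(\frac2{\nu n}\Big)^{1/3}+O(n^{-2/3}).
\]
When $k=1$, this is the largest modulus of a complex number $r$ for which the coefficient of $q^n$ in $\prod(1-q^m)^r$ vanishes. The second term is then about $-22.74\,n^{1/3}$.

For power weights the gap has three regimes.

\begin{theorem}\label{thm2}
Let $h(n)=n^s$ with $s\in\mathbb R$, and let $n\to\infty$.
\begin{enumerate}
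\item If $s>0$, then $\Delta_n=(a_2-a_1)(\nu s^2/2)^{1/3}n^{-2/3}+O(n^{-4/3})$.
\item If $s=0$, then $\Delta_n\sim\frac32\pi^2\nu\,n^{-2}$.
\item If $s<0$, then $\Delta_n$ tends to a positive limit.
\end{enumerate}
The last conclusion holds for every $h$ with $h(n)\to0$.
\end{theorem}

For $s=1$ the constant in (1) is about $1.750$. Whether the gap closes can also be decided for every nondecreasing weight, with no regularity assumption.

\begin{theorem}\label{thm3}
Let $h$ be nondecreasing. Then $\Delta_n\to0$ if and only if $h(n+1)/h(n)\to1$.
\end{theorem}

Section \ref{pre} rewrites \eqref{def} in terms of a random walk of mean zero and finds the scaling limit of the largest zeros. In Section \ref{proof} we construct the numbers $C_j$ together with approximate eigenvectors, and deduce Theorem \ref{thm1}. Section \ref{gap} treats the gap and contains the proofs of Theorems \ref{thm2} and \ref{thm3}.

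\begin{remark}
The passage to a nonnegative Hessenberg matrix is due to \cite{HN26}. Lemmas \ref{positive} and \ref{matrix} reprove it in the form that we need. For symmetric matrices, the scales $n^{-2}$ and $n^{-2/3}$ are classical; see Kac, Murdock and Szeg\H{o} \cite{KMS} and M\'at\'e, Nevai and Totik \cite{MNT}. Lemma \ref{resolvent} is close to the work of Ioffe, Shlosman and Velenik \cite{ISV}, who obtain Sturm--Liouville operators as limits of transfer operators of random walks. Our matrices are not symmetric, so we must also control their non-real eigenvalues and algebraic multiplicities. No uniformity in $k$ is claimed in Theorem \ref{thm1}.
\end{remark}

\section{Preliminary Results}\label{pre}
Define $c_m$ by
\[
\sum_{m=0}^\infty c_mt^m=\frac1{b(t)},\qquad b(t):=-\frac{A_0(-t)}t=\sum_{m=0}^\infty(-1)^m\sigma(m+1)t^m,
\]
and put $c_m=0$ for $m<0$. The sequence begins $1,3,5,10,25$.

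\begin{lemma}\label{positive}
For $m\ge1$ we have $c_m\ge\frac32c_{m-1}>0$.
\end{lemma}
\begin{proof}
We have $(1+\frac32t)b(t)=1-\sum_{j\ge1}e_jt^j$ with $e_j=(-1)^j(\frac32\sigma(j)-\sigma(j+1))$. Hence $c_m=\sum_{j\ge1}e_jc_{m-j}$ for $m\ge2$. The numbers $e_1,\dots,e_{14}$ are
\[
\tfrac32,\ \tfrac12,\ 1,\ \tfrac92,\ 3,\ 10,\ 3,\ \tfrac{19}2,\ -\tfrac32,\ 15,\ 10,\ 28,\ 3,\ 12.
\]
For $j\ge15$ we have $\sigma(j)\le j(1+\log j)\le j^2/4$, and so $e_j\ge-\frac38j^2$.

The case $m=1$ is clear. Let $m\ge2$ and assume the lemma for smaller indices. Then $e_8c_{m-8}+e_9c_{m-9}\ge0$, and
\[
\sum_{j\ge15}e_jc_{m-j}\ge-\frac38c_{m-4}\sum_{j\ge15}j^2\Big(\frac23\Big)^{j-4}=-\frac38\cdot885\Big(\frac23\Big)^{11}c_{m-4}\ge-4c_{m-4}.
\]
This is offset by $e_4c_{m-4}$. All other terms are nonnegative, so $c_m\ge e_1c_{m-1}$.
\end{proof}

By Lemma \ref{positive}, the radius of convergence $t_0$ of $\sum c_mt^m$ is at most $2/3$. By Pringsheim's theorem $t_0$ is a singular point. It is a pole, because $b$ is holomorphic in the unit disc. Hence the function
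\[
-\frac1{A_0(-t)}=\sum_{m=0}^\infty c_mt^{m-1}
\]
is strictly convex on $(0,t_0)$ and tends to $\infty$ at both ends. Its only critical point there is $\tau$, and its minimum is $\kappa$. Put
\[
p_m:=c_m\tau^{m-1}/\kappa,
\]
and let $X$ be a random variable that equals $m-1$ with probability $p_m$. Then $X\ge-1$ and $\mathbb EX=0$. All the moments $\mu_j=\mathbb EX^j$ are finite, since $\tau<t_0$.

\begin{lemma}\label{moments}
We have $\mu_2=\nu$, $\mu_3=\beta\nu$ and $\mu_4=\beta^2\nu+6\nu^2$. For every $j\ge2$, $\mu_j/\nu\in\mathbb Q[\nu,1/\kappa]$.
\end{lemma}
\begin{proof}
For small $\theta$,
\begin{equation}\label{mgf}
\mathbb Ee^{\theta X}=\frac{A_0(-\tau)}{A_0(-\tau e^\theta)}=\Big(1-\kappa\sum_{j\ge2}A_j(-\tau)\frac{\theta^j}{j!}\Big)^{-1}.
\end{equation}
We use the identity
\[
A_3=(1-24A_0)A_2+36A_1^2,
\]
which Wang and Zhang \cite{WZ} derive from Ramanujan's differential equations. Applying $q\,d/dq$ gives $A_4=(1-24A_0)A_3+48A_1A_2$. By induction, every $A_j$ with $j\ge1$ lies in the ideal of $\mathbb Z[A_0,A_1,A_2]$ generated by $A_1$ and $A_2$.

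At $q=-\tau$ we have $(A_0,A_1,A_2)=(-1/\kappa,0,\nu/\kappa)$. Hence $\kappa A_j(-\tau)\in\nu\mathbb Z[\nu,1/\kappa]$, and the values for $j=2,3,4$ are $\nu$, $\beta\nu$ and $\beta^2\nu$. It remains to expand \eqref{mgf}.
\end{proof}

We normalize the polynomials by setting $v_j=0$ for $j\le0$ and
\[
v_j=v_j(\zeta):=(-1)^j\tau^{j-1}h(j)\frac{P_j^h(-\kappa\zeta)}{\kappa\zeta}\qquad(j\ge1).
\]
Let $K_n$ be the nonnegative matrix $\big(h(j)p_{j+1-l}\big)_{1\le j,l\le n-1}$.

\begin{lemma}\label{matrix}
We have $v_1=1$ and
\begin{equation}\label{rec}
\sum_{m\ge0}p_mv_{j+1-m}=\frac{\zeta}{h(j)}v_j\qquad(j\ge1).
\end{equation}
Moreover,
\begin{equation}\label{det}
\det(\zeta-K_n)=p_0^{n-1}h(1)\cdots h(n-1)\,v_n(\zeta).
\end{equation}
Thus the eigenvalues of $K_n$, with algebraic multiplicity, are the numbers $\lambda_{n,k}/\kappa$.
\end{lemma}
\begin{proof}
Put $y_j=(-1)^jP_j^h(-\kappa\zeta)$. Then \eqref{def} says that
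\[
\sum_{j\ge1}h(j)y_jt^j=\kappa\zeta\,t\,b(t)\sum_{j\ge0}y_jt^j
\]
as formal series. Dividing by $b(t)$ and comparing the coefficients of $t^{j+1}$ gives $v_1=1$ and \eqref{rec}. Hence $\zeta-K_n$ maps $(v_1,\dots,v_{n-1})$ to $(0,\dots,0,p_0h(n-1)v_n)$. Cramer's rule for the first coordinate gives \eqref{det}.
\end{proof}

For the remainder of this section, $h(n)=n^s$ with $s\ge0$. We use the following notation:
\[
\begin{array}{lllll}
s>0:&\eps=(2s/(\nu n))^{1/3},& I=(0,\infty),& V(x)=x,& \Lambda_k=a_k;\\[2pt]
s=0:&\eps=1/n,& I=(0,1),& V(x)=0,& \Lambda_k=\pi^2k^2.
\end{array}
\]
Let $L=-d^2/dx^2+V$ on $L^2(I)$, with Dirichlet boundary conditions. This operator is self-adjoint with compact resolvent. Its eigenvalues are the $\Lambda_k$, and they are simple. For $s>0$ its eigenfunctions are $\Ai(x-a_k)$. Put $\delta=\nu\eps^2/2$, and define $\Lambda_{n,k}$ by
\begin{equation}\label{Lambda}
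\lambda_{n,k}=\kappa n^s(1-\delta\Lambda_{n,k}).
\end{equation}

\begin{proposition}\label{limit}
Fix $k\ge1$. For large $n$ the zero $-\lambda_{n,k}$ is real and simple, and $\Lambda_{n,k}\to\Lambda_k$ as $n\to\infty$.
\end{proposition}

The proof needs two lemmas. On $\ell^2(\mathbb Z)$ let $(Tw)(i)=\mathbb Ew(i+X)$ and $(\nabla w)(i)=w(i+1)-w(i)$. The Fourier symbol of $T$ is the characteristic function $\psi$ of $X$. It satisfies
\[
1-|\psi(\theta)|^2\ge2p_0p_1(1-\cos\theta),\qquad|1-\psi(\theta)|\le\nu\theta^2/2.
\]
By Parseval's identity there are constants $c,c'>0$ such that
\begin{gather}
\|Tw\|^2\le\|w\|^2-c\|\nabla w\|^2,\label{T1}\\
c\|\nabla w\|^2\le\Re\langle(1-T)w,w\rangle\le|\langle(1-T)w,w\rangle|\le c'\|\nabla w\|^2.\label{T2}
\end{gather}

We identify $\mathbb C^{n-1}$ with the sequences supported on $\{1,\dots,n-1\}$, and let $T_n$ be the compression of $T$ to this space. Let $D$ be the diagonal matrix with entries $d_i=(1-i/n)^s$. The substitution $i=n-j$ turns $n^{-s}K_n$ into $DT_n$. Hence the $\Lambda_{n,k}$ are the eigenvalues of the real matrix
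\[
L_n:=\delta^{-1}\big(1-D^{1/2}T_nD^{1/2}\big).
\]
The function $V_n(i):=(1-d_i)/\delta$ is nonnegative and nondecreasing, and $V_n(i)-V(\eps i)\to0$ uniformly for bounded $\eps i$.

\begin{lemma}\label{sector}
For each $M>0$ there is $M'>0$ such that, for large $n$, every eigenvalue $z$ of $DT_n$ with $|z|\ge1-M\delta$ satisfies $|1-z|\le M'\delta$.
\end{lemma}
\begin{proof}
Let $T_nu=zD^{-1}u$ with $\|u\|=1$. By \eqref{T1},
\[
|z|^2\le|z|^2\|D^{-1}u\|^2\le1-c\|\nabla u\|^2.
\]
So $\|\nabla u\|^2=O(\delta)$, and \eqref{T2} gives $\langle Tu,u\rangle=1+O(\delta)$. We also get
\[
1\le\langle D^{-1}u,u\rangle\le\|D^{-1}u\|\le1/|z|=1+O(\delta).
\]
Since $z=\langle Tu,u\rangle/\langle D^{-1}u,u\rangle$, the lemma follows.
\end{proof}

For a sequence $u$, let $\iota_nu$ be the step function equal to $\eps^{-1/2}u(i)$ on $[\eps i,\eps i+\eps)$. This defines an isometry $\iota_n\colon\mathbb C^{n-1}\to L^2(I)$. If $w=D^{1/2}u$, then \eqref{T2} gives
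\begin{equation}\label{energy}
\Re\langle L_nu,u\rangle\ge\sum_iV_n(i)|u(i)|^2+c\delta^{-1}\|\nabla w\|^2.
\end{equation}
In particular $1+L_n$ is invertible, and its inverse has norm at most $1$.

\begin{lemma}\label{resolvent}
The operators $R_n:=\iota_n(1+L_n)^{-1}\iota_n^*$ converge in norm to $R:=(1+L)^{-1}$.
\end{lemma}
\begin{proof}
Suppose not. Then along a subsequence there are unit vectors $f_n$, converging weakly to some $f$, with $\|(R_n-R)f_n\|$ bounded away from $0$. Since $R$ is compact, $Rf_n\to Rf$. We obtain a contradiction by showing that $R_nf_n\to Rf$ along a further subsequence.

Let $u=(1+L_n)^{-1}\iota_n^*f_n$ and $w=D^{1/2}u$. By \eqref{energy},
\[
\|u\|\le1,\qquad\sum_iV_n(i)|u(i)|^2\le1,\qquad\|\nabla w\|=O(\eps).
\]
Also $\|u-w\|^2\le\sum(1-d_i)|u(i)|^2\le\delta$. Consider the piecewise linear functions taking the value $\eps^{-1/2}w(i)$ at $\eps i$. They are bounded in $H_0^1(I)$, and they differ from $\iota_nw$ and $\iota_nu$ by $O(\eps)$ in $L^2$. If $s>0$, the monotonicity of $V_n$ gives
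\[
\limsup_{n\to\infty}\int_{x_0}^\infty|\iota_nu|^2\le1/x_0\qquad(x_0>0).
\]
By Rellich's theorem we may therefore assume that $\iota_nu$ and $\iota_nw$ converge in $L^2(I)$ to some $U\in H_0^1(I)$. Moreover $\int V|U|^2\le1$, so $U$ lies in the form domain of $L$.

Let $g\in C_c^\infty(I)$ and $g_n(i)=\eps^{1/2}g(\eps i)$. Pairing the equation $(1+L_n)u=\iota_n^*f_n$ with $D^{-1/2}g_n$ gives
\[
\big\langle w,\ D^{-1}g_n+\delta^{-1}(D^{-1}-1)g_n+\delta^{-1}(1-T^*)g_n\big\rangle=\langle f_n,\iota_nD^{-1/2}g_n\rangle.
\]
We have $\mathbb EX=0$, $\mathbb EX^2=\nu$ and $\mathbb E|X|^3<\infty$. So Taylor's formula and Minkowski's inequality show that $\delta^{-1}(1-T^*)g_n$ differs from $-(g'')_n$ by $O(\eps)$ in $\ell^2$. Passing to the limit, we find that
\[
\langle U,\,g+Vg-g''\rangle=\langle f,g\rangle.
\]
As $C_c^\infty(I)$ is dense in the form domain, $U=Rf$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
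By Lemma \ref{resolvent}, the resolvents of $R_n$ exist for large $n$ and converge uniformly on each compact subset of the resolvent set of $R$. Hence the Riesz projections for a small circle around a nonzero eigenvalue of $R$ converge in norm, and eventually have the same rank as their limit \cite[Ch.~IV, \S3]{Kato}.

Take $M'$ from Lemma \ref{sector} with $M=\Lambda_k+1$. Enlarge it so that $M'>M$ and $M'$ is not an eigenvalue of $L$. For large $n$, the spectrum of $L_n$ in the disc $|\Lambda|\le M'$ consists of one algebraically simple eigenvalue $\Lambda_j+o(1)$ for each $\Lambda_j<M'$. These eigenvalues are real, because $L_n$ is real. They correspond to eigenvalues $1-\delta(\Lambda_j+o(1))$ of $DT_n$. By Lemma \ref{sector}, all other eigenvalues of $DT_n$ have modulus less than $1-\delta(\Lambda_k+1)$. So the eigenvalue with $j=k$ is the $k$-th largest in modulus.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof}
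Let $s>0$ and $a=a_k$. We look for a solution of $T_nw=(1-\delta\Lambda)D^{-1}w$ of the form $w(i)=\eps^{1/2}U(\eps i)$. Since $X\ge-1$, the only boundary condition needed at the origin is $U(0)=0$. With $x=\eps i$ we have $i/n=\delta x/s$, so $d_i^{-1}=1+\delta W$, where
\[
W=\sum_{j\ge1}\frac{\delta^{j-1}x^j}{j!}\prod_{l=1}^{j-1}\Big(1+\frac ls\Big)=x+\frac{(s+1)\nu}{4s}\eps^2x^2+\cdots.
\]
Expanding $\mathbb EU(x+\eps X)$ in powers of $\eps$ and dividing by $\delta$, we arrive at the formal equation
\begin{equation}\label{formal}
U''+\sum_{j\ge1}\gamma_j\eps^jU^{(j+2)}+(\Lambda-W+\delta\Lambda W)U=0,\qquad\gamma_j:=\frac{2\mu_{j+2}}{\nu\,(j+2)!}.
\end{equation}

Put $y=x-a$ and $\mathcal R=\mathbb Q[a,\nu,1/\kappa,1/s]$. Let $\mathcal M$ be the set of functions $f(y)\Ai(y)+g(y)\Ai'(y)$ with $f,g\in\mathcal R[y]$. Since $\Ai''(y)=y\Ai(y)$, this set is closed under differentiation. Its elements are $O(e^{-x})$ for $x\ge0$.

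\begin{lemma}\label{solution}
Equation \eqref{formal} has a formal solution $U=\sum U_j\eps^j$, $\Lambda=\sum C_j\eps^j$ with $U_0=\Ai(y)$, such that $C_j\in\mathcal R$, $U_j\in\mathcal M$, and every $U_j$ vanishes at $x=0$. The values of $C_0$, $C_1$ and $C_2$ are those in \eqref{first}.
\end{lemma}
\begin{proof}
The constant term of \eqref{formal} vanishes if $C_0=a$. By Lemma \ref{moments}, each $\gamma_j$ lies in $\mathcal R$. So for $j\ge1$ the coefficient of $\eps^j$ gives an equation
\begin{equation}\label{step}
U_j''-yU_j+C_j\Ai+f\Ai+g\Ai'=0,
\end{equation}
where $f,g\in\mathcal R[y]$ are determined by the $U_l$ and $C_l$ with $l<j$. For polynomials $\xi$ and $\chi$,
\[
\Big(\frac{d^2}{dy^2}-y\Big)(\xi\Ai+\chi\Ai')=(\xi''+2y\chi'+\chi)\Ai+(2\xi'+\chi'')\Ai'.
\]
We choose $\chi$, and then $\xi$ with zero constant term, so that
\begin{equation}\label{recursion}
\chi+2y\chi'-\tfrac12\chi'''=f-\tfrac12g',\qquad2\xi'=g-\chi''.
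\end{equation}
The first equation has a unique solution in $\mathcal R[y]$, since its left side is triangular in the basis $y^m$, with diagonal entries $2m+1$. Now set
\[
C_j:=-\chi(-a),\qquad U_j:=-\xi\Ai-(\chi+C_j)\Ai'.
\]
Then \eqref{step} holds, and $U_j$ vanishes at $y=-a$.

For $j=1$ we have $f=\gamma_1$ and $g=\gamma_1y$. Hence $C_1=-\gamma_1/2$ and $U_1=-\gamma_1y^2\Ai/4$. For $j=2$,
\[
f\Ai+g\Ai'=\gamma_1U_1'''+C_1U_1+\gamma_2U_0^{(4)}+\Big(\frac{a\nu}2x-\frac{(s+1)\nu}{4s}x^2\Big)U_0,
\]
which gives
\[
f-\tfrac12g'=\Big(\gamma_2-\frac54\gamma_1^2\Big)y^2+\frac{a\nu}2(y+a)-\frac{(s+1)\nu}{4s}(y+a)^2.
\]
Solving \eqref{recursion}, we get
\[
C_2=-\Big(\frac{\gamma_2}5-\frac{\gamma_1^2}4+\frac\nu3-\frac{2(s+1)\nu}{15s}\Big)a^2.
\]
By Lemma \ref{moments}, $\gamma_1=\beta/3$ and $\gamma_2=\beta^2/12+\nu/2$. This yields \eqref{first}.
\end{proof}

We now fix $N$ and truncate the two series:
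\[
\widetilde U=\sum_{j=0}^NU_j\eps^j,\qquad\widetilde\Lambda=\sum_{j=0}^NC_j\eps^j.
\]
Let $w(i)=\eps^{1/2}\widetilde U(\eps i)$ for $1\le i\le n/2$, and $w(i)=0$ otherwise. Here $\widetilde U$ is regarded as a function of $x$. Put $u_n=D^{-1/2}w$.

\begin{lemma}\label{quasi}
We have $\iota_nu_n\to U_0$ in $L^2(I)$ and $\|(L_n-\widetilde\Lambda)u_n\|=O(\eps^{N+1})$.
\end{lemma}
\begin{proof}
On the support of $w$ we have $2^{-s}\le d_i\le1$, so the first assertion follows by dominated convergence.

Let $\widetilde w(i)=\eps^{1/2}\widetilde U(\eps i)$ for all $i\ge0$, and $\widetilde w(i)=0$ for $i<0$. Since $\widetilde U(0)=0$ and $\eps n$ has order $n^{2/3}$, the norm $\|\widetilde w-w\|$ is smaller than any power of $\eps$. So is the norm of the restriction of $T\widetilde w$ to $i>n/2$.

Let $1\le i\le n/2$ and $x=\eps i$. Then $x+\eps X\ge x-\eps\ge0$, and so $(T\widetilde w)(i)=\eps^{1/2}\mathbb E\widetilde U(x+\eps X)$. We apply Taylor's formula to this expression and to $d_i^{-1}$. All moments of $X$ are finite, and every derivative of $\widetilde U$ is $O(e^{-x})$ on $[x-\eps,\infty)$. By Lemma \ref{solution}, the terms of the expansion cancel up to order $\eps^{N+2}$. Therefore
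\[
(T\widetilde w)(i)-(1-\delta\widetilde\Lambda)d_i^{-1}w(i)=O\big(\eps^{1/2}\eps^{N+3}e^{-x/2}\big).
\]
Summing the squares gives $\|T_nw-(1-\delta\widetilde\Lambda)D^{-1}w\|=O(\eps^{N+3})$. The second assertion follows from
\[
(L_n-\widetilde\Lambda)u_n=-\delta^{-1}D^{1/2}\big(T_nw-(1-\delta\widetilde\Lambda)D^{-1}w\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Proposition \ref{limit} shows that the zero is real and simple. Let $\Pi_n$ be the Riesz projection of $R_n$ for the simple eigenvalue $1/(1+\Lambda_{n,k})$. By the proof of that proposition, $\Pi_n$ converges in norm to the orthogonal projection onto $\mathbb CU_0$. Since $\Pi_n\iota_nL_n=\Lambda_{n,k}\Pi_n\iota_n$, we have
\[
(\Lambda_{n,k}-\widetilde\Lambda)\,\Pi_n\iota_nu_n=\Pi_n\iota_n(L_n-\widetilde\Lambda)u_n.
\]
By Lemma \ref{quasi}, the right side is $O(\eps^{N+1})$, while $\Pi_n\iota_nu_n\to U_0\ne0$. Hence $\Lambda_{n,k}=\widetilde\Lambda+O(\eps^{N+1})$. Substituting this in \eqref{Lambda} gives \eqref{main}.
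\end{proof}

\section{Behaviour of $\Delta_n$}\label{gap}
Let $r_n$ be the spectral radius of $K_n$. This matrix is irreducible with positive diagonal, so $r_n=\lambda_{n,1}/\kappa$ by the Perron--Frobenius theorem. We also recall that the spectral radius of a nonnegative matrix is monotone in the entries, is at least that of any principal submatrix, and is at most the largest row sum. In particular $r_n$ is nondecreasing in $n$, and
\begin{equation}\label{rn}
p_1\max_{j<n}h(j)\le r_n\le\max_{j<n}h(j).
\end{equation}

\subsection{Power weights}
The case $s<0$ rests on the following result.

\begin{proposition}\label{compact}
If $h(n)\to0$, then $\Delta_n$ tends to a positive limit.
\end{proposition}
\begin{proof}
The operator $K=(h(j)p_{j+1-l})_{j,l\ge1}$ on $\ell^2(\mathbb N)$ is compact. Its sections $K_n$ therefore converge to it in norm, and their nonzero eigenvalues converge with multiplicity. By \eqref{rn}, the spectral radius $r=\lim r_n$ of $K$ is positive. It suffices to show that $r$ is algebraically simple and is the only eigenvalue of $K$ of modulus $r$.

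By compactness, a subsequence of the unit Perron vectors of $K_n^*$ converges to a nonzero vector $y\ge0$ with $K^*y=ry$. If $y_l=0$, this equation forces $y_j=0$ for all $j\ge l-1$, and by repetition $y=0$. So every entry of $y$ is positive.

Let $Ku=zu$ with $|z|=r$ and $u\ne0$. Then $K|u|\ge r|u|$, and pairing with $y$ shows that equality holds. Row $j$ of $K$ is positive in the columns $1,\dots,j+1$. Hence $u$ is a scalar multiple of a nonnegative vector, so $z=r$ and $\langle u,y\rangle\ne0$. As this holds for every such $u$, the eigenspace has dimension one. Finally, $(K-r)u'=u$ has no solution $u'$, since it would give $\langle u,y\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (1) follows from Theorem \ref{thm1} with $N=1$ and $k=1,2$, because $C_1$ does not depend on $k$ and $\delta=(\nu s^2/2)^{1/3}n^{-2/3}$. Part (2) follows from Proposition \ref{limit} with $s=0$. Proposition \ref{compact} gives the remaining assertions.
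\end{proof}

\subsection{Slowly increasing weights}
From now on $h$ is nondecreasing. Induction in \eqref{rec} shows that
\begin{equation}\label{mono}
\zeta\ge h(j)\quad\Longrightarrow\quad1=v_1\le v_2\le\dots\le v_{j+1}.
\end{equation}
Indeed, if $v_1\le\dots\le v_i$ and $i\le j$, then $p_0v_{i+1}\ge v_i-(1-p_0)v_i$. We shall see that, for slowly increasing $h$, the polynomials $v_j$ form a Sturm sequence in a slightly larger range of $\zeta$.

Let $\Phi(t)=\sum p_mt^m$, a series with radius of convergence $t_0/\tau>1$. We have
\[
\Phi(t)-t=(1-t)\Big(1-\sum_{j\ge0}\mathbb P(X\ge j)t^j\Big).
\]
The numbers $\mathbb P(X\ge j)$ are positive, and their sum is $\mathbb E(X+1)=1$. So the only zero of $\Phi(t)-t$ in $|t|\le1$ is a double zero at $1$. Fix $\rho\in(1,t_0/\tau)$ such that there is no further zero in $|t|\le\rho$.

\begin{lemma}\label{liouville}
Let $\eta\ge0$ be sufficiently small. Let $(w_l)_{l\le0}$ be a nonzero real sequence with $w_l=O(\rho^{-l})$ and
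\[
\sum_{m\ge0}p_mw_{l-m}=(1-\eta)w_{l-1}\qquad(l\le0).
\]
If $\eta=0$, then $w_l$ is an affine function of $l$. If $\eta>0$, then $w$ has infinitely many sign changes.
\end{lemma}
\begin{proof}
By Rouch\'e's theorem, $\Phi(t)-(1-\eta)t=g(t)(t-t_+)(t-t_-)$, where $g$ has no zero in $|t|\le\rho$ and $t_\pm$ are close to $1$. If $\eta=0$, then $t_\pm=1$. If $\eta>0$, then $t_\pm$ are non-real conjugates, because $\Phi(t)\ge t$ for $0<t\le\rho$ by convexity.

The shift $(Sw)_l=w_{l-1}$ has norm $\rho$ with respect to the norm $\sup_l\rho^l|w_l|$. Hence $g(S)$ is invertible, and $(S-t_+)(S-t_-)w=0$. Thus $w$ is affine if $\eta=0$, and $w_l=\Re(\alpha t_+^{-l})$ for some $\alpha\ne0$ if $\eta>0$.
\end{proof}

\begin{lemma}\label{sturm}
Suppose that $h(n+1)/h(n)\to1$. There are $\eta_0>0$ and $M>0$ such that, for all $j\ge1$ and $\zeta\ge(1-\eta_0)h(j)$,
\begin{enumerate}
\item[(a)] $|v_{j+1-m}|\le M\rho^m(|v_j|+|v_{j+1}|)$ for every $m\ge0$;
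\item[(b)] if $v_j=0$, then $v_{j-1}v_{j+1}<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose not. Then there is a sequence of triples $(j,\zeta,M)$, each violating (a) or (b), with $M\to\infty$ and $\liminf\zeta/h(j)\ge1$. For each triple choose $l\le j+1$ that maximizes $\rho^l|v_l|$, and put $i=\min(l,j)\ge1$. Then
\begin{equation}\label{past}
|v_{j+1-m}|\le\rho^m|v_l|\qquad(m\ge0).
\end{equation}
After passing to a subsequence, we are in one of two cases.

\emph{Case 1: either $i$ is constant, or $\zeta\ge h(i)$ for every triple.} By \eqref{mono}, the inequalities $0<v_i<\rho v_{i+1}$ hold for $\zeta\ge h(i)$. For a fixed $i$, continuity extends them to $\zeta$ slightly below $h(i)$. So they hold for all but finitely many triples. The maximum is then not attained at $i$, which means that $l=j+1$ and $i=j$. Now \eqref{past} gives (a), and (b) holds because $v_j>0$. This is a contradiction.

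\emph{Case 2: $i\to\infty$ and $\zeta<h(i)$.} Since $h(i)\le h(j)$, we have $\zeta/h(i)\to1$. Hence $\zeta/h(l+m)\to1$ for each fixed $m\in\mathbb Z$. We may assume that $j+1-l$ tends to some $b\in\{0,1,\dots,\infty\}$. By the choice of $l$,
\[
|v_{l+m}/v_l|\le\rho^{-m}\qquad(m\le j+1-l).
\]
So we may also assume that $v_{l+m}/v_l\to w_m$ for every integer $m\le b$. Then $w_0=1$ and $|w_m|\le\rho^{-m}$.

Since $\Phi(\rho)<\infty$, we can pass to the limit in \eqref{rec}. Lemma \ref{liouville}, applied to translates of $w$, shows that $w$ is affine. A nonzero affine function does not tend to $0$, so $b$ is finite. Thus
\[
(v_{j-1},v_j,v_{j+1})/v_l\to(w_{b-2},w_{b-1},w_b),
\]
and the limit is a nonzero arithmetic progression. In particular $|w_{b-1}|+|w_b|>0$, so \eqref{past} gives (a) for all but finitely many triples. If $v_j=0$ infinitely often, then $w_{b-1}=0$ and $w_{b-2}w_b<0$. So (b) also holds for all but finitely many triples, which is again a contradiction.
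\end{proof}

\begin{proposition}\label{closing}
If $h$ is nondecreasing and $h(n+1)/h(n)\to1$, then $\Delta_n\to0$.
\end{proposition}
\begin{proof}
Fix $\eta\in(0,\eta_0]$ small enough for Lemma \ref{liouville}. Let $Z_n(\zeta)$ be the number of sign changes in $v_1(\zeta),\dots,v_n(\zeta)$, with zero terms omitted. By \eqref{mono}, $Z_n(h(n))=0$.

Take $\zeta=(1-\eta)h(n)$. By Lemma \ref{sturm}(a), the numbers $v_{n+l}/(|v_{n-1}|+|v_n|)$ are well defined and bounded in modulus by $M\rho^{-l}$ for $l\le0$. Every pointwise limit of these sequences as $n\to\infty$ is nonzero and satisfies the hypotheses of Lemma \ref{liouville}. It therefore has infinitely many sign changes. Hence $Z_n((1-\eta)h(n))\to\infty$.

Now let $\zeta$ vary in $[(1-\eta)h(n),h(n)]$. By Lemma \ref{sturm}(b), $Z_n$ is locally constant wherever $v_n\ne0$. At a zero of $v_n$ we have $v_{n-1}\ne0$, so $Z_{n-1}$ is locally constant there and $Z_n$ varies by at most one. Consequently $v_n$ has at least two zeros in this interval when $n$ is large. Since $r_n\le h(n)$, we conclude that $\Delta_n\le\eta$ for large $n$.
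\end{proof}

\subsection{Weights with jumps}
For the converse we expand a ratio of consecutive polynomials. Let $j\ge2$ and $|\zeta|>r_j$. Take the Schur complement of $\zeta-K_j$ in $\zeta-K_{j+1}$, and expand $(\zeta-K_j)^{-1}$ in a Neumann series. This gives
\begin{equation}\label{schur}
\frac{\det(\zeta-K_{j+1})}{\det(\zeta-K_j)}=\zeta\big(1-F_j(\zeta)\big),\qquad F_j(\zeta)=\sum_{l\ge1}f_{j,l}\zeta^{-l},
\end{equation}
where $f_{j,l}\ge0$ and $f_{j,1}=p_1h(j)$. By \eqref{det}, the left side equals $p_0h(j)v_{j+1}/v_j$. So \eqref{rec} gives
\begin{equation}\label{Fj}
F_j(\zeta)=\frac{h(j)}{\zeta}\sum_{l\ge1}p_l\frac{v_{j+1-l}}{v_j}.
\end{equation}

For real $\zeta>r_{j+1}$ both determinants in \eqref{schur} are positive, so $\zeta F_j(\zeta)<\zeta$. As $\zeta F_j(\zeta)$ is nonincreasing, it is at most $r_{j+1}$ on this range. Together with \eqref{rn}, this yields
\begin{equation}\label{ratio}
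0<\frac{v_j}{v_{j+1}}\le\frac{p_0}{p_1}\cdot\frac{r_{j+1}}{\zeta-r_{j+1}}\qquad(\zeta>r_{j+1}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
One implication is Proposition \ref{closing}. For the other, suppose that there is $\theta\in(0,1)$ with $h(m)\le\theta h(m+1)$ for infinitely many $m$. We show that $\limsup\Delta_n>0$.

By Proposition \ref{limit} with $s=0$, there is $\ell$ such that the $\ell\times\ell$ matrix $(p_{j+1-l})$ has spectral radius at least $\theta^{1/2}$. Put $x_0=\theta^{-1/(4\ell)}>1$. For $m$ as above, the principal submatrix of $K_{m+\ell+1}$ with indices $m+1,\dots,m+\ell$ shows that
\[
r_{m+\ell+1}\ge\theta^{1/2}h(m+1)\ge x_0^{2\ell}h(m).
\]
On the other hand $r_{m+1}\le h(m)$. Hence there is $n$ with $m+2\le n\le m+\ell+1$ and
\[
r_n\ge x_0^2\max\big(r_{n-1},h(m)\big).
\]

For this $n$ let $G_n(x)=F_{n-1}(r_n/x)$. This is a power series in $x$ with nonnegative coefficients, convergent for $|x|<x_0^2$. By \eqref{schur} and \eqref{rn},
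\[
G_n(0)=0,\qquad G_n'(0)\ge p_1,\qquad G_n(1)=1.
\]
We claim that $G_n(x_0)$ is bounded independently of $m$. Take $\zeta=r_n/x_0$. For $m<j\le n-2$, \eqref{ratio} gives $0<v_j/v_{j+1}\le p_0/(p_1(x_0-1))$, and there are fewer than $\ell$ such $j$. For $1\le j\le m$, \eqref{mono} gives $0<v_j/v_{j+1}\le1$. So the ratios $v_j/v_{n-1}$ with $j\le n-1$ are uniformly bounded. Since $h(n-1)/\zeta\le x_0/p_1$, the claim follows from \eqref{Fj}.

By Montel's theorem, a subsequence of the $G_n$ converges locally uniformly in $|x|<x_0$. The limit $G$ has nonnegative coefficients, with $G'(0)>0$ and $G(1)=1$. So the only zero of $1-G$ in $|x|\le1$ is a simple zero at $1$. By Hurwitz's theorem there is $x_1\in(1,x_0)$ such that, far enough along the subsequence, $1-G_n$ has exactly one zero in $|x|\le x_1$.

By \eqref{schur}, $r_n$ is then the only eigenvalue of $K_n$ of modulus at least $r_n/x_1$, and it is simple. Thus $\Delta_n\ge1-1/x_1$ for infinitely many $n$.
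\end{proof}

\begin{thebibliography}{99}

\bibitem{Han} G.-N. Han, The Nekrasov--Okounkov hook length formula: refinement, elementary proof, extension and applications, Ann. Inst. Fourier 60 (2010), 1--29.

\bibitem{HN20} B. Heim and M. Neuhauser, The Dedekind eta function and D'Arcais-type polynomials, Res. Math. Sci. 7 (2020).

\bibitem{HN24} B. Heim and M. Neuhauser, Estimate for the largest zeros of the D'Arcais polynomials, Res. Math. Sci. 11 (2024).

\bibitem{HN26} B. Heim and M. Neuhauser, Dominant zeros of Nekrasov--Okounkov polynomials, with an appendix by K. Ono, arXiv:2606.15394.

\bibitem{ISV} D. Ioffe, S. Shlosman and Y. Velenik, An invariance principle to Ferrari--Spohn diffusions, Comm. Math. Phys. 336 (2015), 905--932.

\bibitem{KMS} M. Kac, W. L. Murdock and G. Szeg\H{o}, On the eigen-values of certain Hermitian forms, J. Rational Mech. Anal. 2 (1953), 767--800.

\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, Berlin, 1976.

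\bibitem{Kostant} B. Kostant, Powers of the Euler product and commutative subalgebras of a Lie algebra, Invent. Math. 158 (2004), 181--226.

\bibitem{Lehmer} D. H. Lehmer, The vanishing of Ramanujan's function $\tau(n)$, Duke Math. J. 14 (1947), 429--433.

\bibitem{MNT} A. M\'at\'e, P. Nevai and V. Totik, Asymptotics for the greatest zeros of orthogonal polynomials, SIAM J. Math. Anal. 17 (1986), 745--751.

\bibitem{NO} N. Nekrasov and A. Okounkov, Seiberg--Witten theory and random partitions, in: The Unity of Mathematics, Progr. Math. 244, Birkh\"auser, Boston, 2006, 525--596.

\bibitem{WZ} L. Wang and C. Zhang, Zeros of the deformed exponential function, Adv. Math. 332 (2018), 311--348.

\end{thebibliography}
\end{document}
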